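\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newcommand\R{\mathbb R}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\DeclareMathOperator{\tr}{tr}

\title{A short proof of the lower bound for widths of the product of octahedra
in the $\ell_{2,1}$--metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Malykhin and Ryutin showed that
    $d_{N/2}(B_{1,\infty}^{n,m},\ell_{2,1}^{n,m})\ge cm$, where
    $B_{1,\infty}^{n,m}$ is the product of $m$ octahedra $B_1^n$ and $N=mn$.
    We derive this inequality, with $c=1/16$, by maximizing one explicit
    function and computing the trace of one projection. Neither vector
    balancing nor probability is involved. The same argument gives the
    bound $d_k\ge (N-k)/(8n)$, which has the right order for all $k\le N-n$.
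\end{abstract}

Let $m,n\in\mathbb N$ and $N=mn$. We fix a partition of $\{1,\ldots,N\}$ into
blocks $\Delta_1,\ldots,\Delta_m$ with $n$ elements each. The coordinates of
$x\in\R^N$ are written as $x(i)$, and $x[s]=(x(i))_{i\in\Delta_s}$ is the part of
$x$ lying in the block number $s$. The symbols $|\cdot|$ and
$\langle\cdot,\cdot\rangle$ stand for the Euclidean norm and inner product, and
$e_1,\ldots,e_N$ for the standard basis.

The space $\ell_{p,q}^{n,m}$ is $\R^N$ with the norm $\|x\|_{p,q}$, defined as
the $\ell_q^m$--norm of the vector $(\|x[s]\|_p)_{s=1}^m$; its unit ball is
$B_{p,q}^{n,m}$. In particular,
$$
\|x\|_{2,1}=\sum_{s=1}^m|x[s]|,\qquad
\|x\|_{2,\infty}=\max_{1\le s\le m}|x[s]|,\qquad
\|x\|_{\infty,1}=\sum_{s=1}^m\|x[s]\|_\infty,
$$
and $B_{1,\infty}^{n,m}=B_1^n\times\ldots\times B_1^n$, where $B_1^n$ is the
unit ball of $\ell_1^n$. For a set $M$ in a normed space $X$, the Kolmogorov
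width is
$$
d_k(M,X)=\inf_{\dim Q\le k}\;\sup_{a\in M}\;\inf_{b\in Q}\|a-b\|_X,
$$
where $Q$ runs over linear subspaces of $X$.

Products of octahedra appeared in the work of E.M.~Galeev on widths of
H\"older--Nikolskii classes. Using a method of E.D.~Gluskin~\cite{Gl87}, he
showed~\cite{Gal90} that $d_{N/2}(B_{1,\infty}^{n,m},\ell_{2,q}^{n,m})$ has
order $m^{1/q}$ for each $q\in(1,2]$, and raised the question of the endpoint
$q=1$. A.D.~Izaak~\cite{Iz94} came within a logarithmic factor of the answer, and
Yu.V.~Malykhin and K.S.~Ryutin~\cite{MR17} settled the question: with an
absolute constant $c>0$,
\begin{equation}\label{mr}
    d_{\lfloor mn/2\rfloor}(B_{1,\infty}^{n,m},\ell_{2,1}^{n,m})\ge cm
    \quad\mbox{for all }m,n\in\mathbb N.
\end{equation}
Their proof builds a sequence of about $m$ vectors under three stopping rules,
sorts the coordinates of these vectors into three groups, and combines the
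vectors by means of a balancing lemma. That lemma rests on the $S$--inequality,
the Gaussian correlation inequality for ellipsoids and a partial colouring result
of A.~Giannopoulos. The later papers~\cite{MR25a,MR25b} quote~(\ref{mr})
from~\cite{MR17}, and we know of no other proof in the literature. It is noted
in~\cite{MR25b} that the original argument also gives a bound $c(\varepsilon)m$ in
dimensions $k\le(1-\varepsilon)N$.

We give an elementary proof of the following statement.
\begin{theorem}
    Let $m,n\in\mathbb N$, $N=mn$, and let $k$ be an integer, $0\le k<N$. Then
    $$
    \frac{N-k}{8n}\le d_k(B_{1,\infty}^{n,m},\ell_{2,1}^{n,m})\le
    \left\lceil\frac{N-k}{n}\right\rceil.
    $$
    In particular, (\ref{mr}) holds with $c=1/16$.
\end{theorem}

For $k\le N-n$ the two bounds differ by a factor of at most $16$. The constants
in the corollaries of~(\ref{mr}) become explicit as well. For instance, the
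inclusion $B_{p_1,p_2}^{n,m}\supset m^{-1/p_2}B_{1,\infty}^{n,m}$ and the
inequality $\|x\|_{q_1,q_2}\ge m^{1/q_2-1}\|x\|_{2,1}$, valid for $q_1\le2$, give
$$
d_k(B_{p_1,p_2}^{n,m},\ell_{q_1,q_2}^{n,m})\ge
\frac18\left(1-\frac kN\right)m^{1/q_2-1/p_2},
\quad 1\le p_1\le q_1\le 2,\quad 1\le q_2\le p_2\le\infty.
$$
For the application of~(\ref{mr}) to linear widths of H\"older--Nikolskii classes
see~\cite{MR17}.

When $n=1$ the width in the Theorem equals $N-k$, by the formula of A.~Pietsch and
M.I.~Stesin~\cite{P74,St75}. We do not know whether the factor $8$ can be removed
for all $n$.

The lower bound comes from the next lemma, which is proved at the end of the note.
\begin{lemma}
    Every linear subspace $L\subset\R^N$ contains a vector $x$ with
    $$
    \|x\|_{2,\infty}\le 2,\qquad \|x\|_{\infty,1}\ge\frac{\dim L}{4n}.
    $$
\end{lemma}

The dual form of the problem is the one used in~\cite{MR17}. From that paper we
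also take the idea of adding only vectors that vanish on the blocks which have
already become heavy. Freezing the constraints that are in danger and counting
the remaining dimensions is an old device: it underlies the Pietsch--Stesin
formula and the discrepancy arguments of Beck--Fiala~\cite{BF81} and
Lovett--Meka~\cite{LM15}. Summation of the diagonal entries of a projection is the
classical way to bound $d_k(B_1^N,\ell_2^N)$ from below, see~\cite{LGM}. What we add
is the choice of $x$ as a maximizer of $2\|x\|_{\infty,1}-|x|^2$. It replaces both
the inductive construction and the balancing lemma of~\cite{MR17}. The proofs below
do not rely on any of the cited results.

\begin{proof}[Proof of the theorem]
Let $Q\subset\R^N$ be a subspace with $\dim Q\le k$, and let $x$ be the vector
given by the lemma for $L=Q^\perp$. In each block pick an index $i_s\in\Delta_s$
with $|x(i_s)|=\|x[s]\|_\infty$, and choose the signs in
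$a=\sum_{s=1}^m\pm e_{i_s}\in B_{1,\infty}^{n,m}$ so that
$\langle a,x\rangle=\|x\|_{\infty,1}$. For every $b\in Q$ we then have
$$
\frac{N-k}{4n}\le\langle a,x\rangle=\langle a-b,x\rangle
\le\|a-b\|_{2,1}\,\|x\|_{2,\infty}\le 2\|a-b\|_{2,1},
$$
which is the lower bound.

For the upper bound put $t=\lceil (N-k)/n\rceil$. The vectors vanishing on the
first $t$ blocks form a subspace of dimension $N-tn\le k$, and every point of
$B_{1,\infty}^{n,m}$ is within $\ell_{2,1}$--distance $t$ of this subspace.
\end{proof}

\begin{proof}[Proof of the lemma]
Let $x$ be a point at which the continuous function
$$
F(z)=2\|z\|_{\infty,1}-|z|^2
$$
attains its maximum on the compact set $K=\{z\in L\colon\|z\|_{2,\infty}\le2\}$.
Let $H=\{s\colon|x[s]|>1\}$ be the set of ``heavy'' blocks of $x$. Since
$F(x)\ge F(0)=0$,
\begin{equation}\label{heavy}
    \#H\le|x|^2\le2\|x\|_{\infty,1}.
\end{equation}

Denote by $P=(P_{ij})$ the orthogonal projection of $\R^N$ onto the subspace
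$$
Z=\{z\in L\colon z[s]=0\mbox{ for all }s\in H\}.
$$
We claim that
\begin{equation}\label{diag}
    P_{ii}\le2\|x[s]\|_\infty\quad\mbox{for all $s=1,\ldots,m$ and $i\in\Delta_s$.}
\end{equation}
Fix $s$ and $i\in\Delta_s$, and put $y=Pe_i$, so that $y(i)=|y|^2=P_{ii}\le1$.
Both vectors $x\pm y$ lie in $K$: their heavy blocks are those of $x$, and their
other blocks have Euclidean norm at most $1+1$. By the triangle inequality,
$\|u+v\|_\infty+\|u-v\|_\infty$ is at least $2\|v\|_\infty$ and at least
$2\|u\|_\infty$. Using the first bound in the block $s$, where
$\|y[s]\|_\infty\ge P_{ii}$, and the second one in all other blocks, we get
$$
\|x+y\|_{\infty,1}+\|x-y\|_{\infty,1}\ge
2P_{ii}+2\bigl(\|x\|_{\infty,1}-\|x[s]\|_\infty\bigr).
$$
Also $\frac12(|x+y|^2+|x-y|^2)=|x|^2+P_{ii}$. Hence, by the maximality of $x$,
$$
F(x)\ge\frac{F(x+y)+F(x-y)}2\ge F(x)+P_{ii}-2\|x[s]\|_\infty,
$$
and~(\ref{diag}) follows.

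Summing~(\ref{diag}) over all $i$ gives $\dim Z=\tr P\le2n\|x\|_{\infty,1}$.
The subspace $Z$ is cut out of $L$ by $n\cdot\#H$ linear equations, so
by~(\ref{heavy})
\[
\dim L\le\dim Z+n\cdot\#H\le4n\|x\|_{\infty,1}.\qedhere
\]
\end{proof}

\end{document}
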